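\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\cR{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Global symmetry breaking and compactness of ground states for the nonlinear Schr\"odinger equation in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the positive bound states (ground states) of the focusing nonlinear Schr\"odinger equation in $\R^n$, for any $n\ge1$, any energy-subcritical power, and a potential with an attractive tail. We prove that all ground states, whatever their frequency, energy and Morse index, have their peaks in one fixed ball. The whole set of ground states is therefore compact over bounded intervals of frequencies.

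For symmetric potentials with several wells we then prove that a connected set of ground states leaves the linear bound state, loses its symmetry, and reduces at large frequency to the single curve of solitons at the bottom of one well. The wells need not be far apart, and the critical eigenvalue need not be simple or cross zero transversally. This answers a question of Kirr, Kevrekidis and Pelinovsky, in every dimension. For a star-shaped single well we prove that the ground state is unique at large frequency, with no assumption on its energy.

The main tool is a local, spectral form of the method of moving planes. It shows that the potential cannot push an outermost peak inward, however many other peaks the solution has.
\end{abstract}

\section{Introduction}

Trapped Bose--Einstein condensates and light beams in nonlinear waveguides are described by the nonlinear Schr\"odinger (NLS) equation with an external potential. If the potential has two identical wells and the nonlinearity is focusing, weak stationary states fill both wells equally, while strong ones settle in one of them. Localization in one well has been observed in condensates \cite{Albiez} and in optics \cite{KCM}.

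The accepted explanation is a bifurcation diagram. A branch of ground states leaves the linear bound state, loses its symmetry, and becomes a soliton at the bottom of one well. Both ends of this diagram can be reached by perturbation theory. In this paper we prove that the two ends are connected, and we establish the a priori bounds which such a global statement requires.

We consider
\begin{equation}\label{GP}
i\Psi_t=-\Delta\Psi+V(x)\Psi-|\Psi|^{2p}\Psi,\qquad x\in\R^n,
\end{equation}
where $p>0$, and $p<2/(n-2)$ if $n\ge3$. Half-spaces are always open. For a half-space $H$ we denote by $H^-$ the opposite half-space, and by $f^H$ the reflection of a function $f$ across $\partial H$. The real potential $V$ satisfies:
\begin{itemize}
\item[(H1)] $V\in C^3(\R^n)$, $\nabla V$ is bounded, and $V(x)\to0$ as $|x|\to\infty$.
\item[(H2)] $-\Delta+V$ has a lowest eigenvalue $-E_0<0$.
\item[(H3)] The tail of $V$ is attractive in one of the following senses:
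\begin{itemize}
\item[(a)] there is $R_0$ such that $V\ge V^\Sigma$ in $\Sigma$, and $V\not\equiv V^\Sigma$, for every half-space $\Sigma$ disjoint from the ball $B(0,R_0)$;
\item[(b)] there is $\kappa_0\in(0,1]$ such that $x\cdot\nabla V\ge\kappa_0|x||\nabla V|$ for large $|x|$, and $|\nabla V(x)|\ge e^{-o(|x|)}$ as $|x|\to\infty$.
\end{itemize}
\end{itemize}
Condition (a) holds for every finite sum $\sum_jV_j(|x-x_j|)$ of nonconstant, nondecreasing radial wells, and for every nonzero $V\le0$ with compact support. Condition (b) covers anisotropic algebraic tails such as $-|x|^{-m}b(x/|x|)$, with $m>0$ and $b$ smooth and positive.

The stationary states $\Psi=e^{iEt}\phi(x)$ solve
\begin{equation}\label{stationary}
-\Delta\phi+V\phi+E\phi=|\phi|^{2p}\phi .
\end{equation}

\begin{definition}
A ground state is a solution $(\phi,E)$ of \eqref{stationary} with $\phi\in H^1(\R^n)$ and $\phi>0$. We denote by $\cS$ the set of all ground states together with the point $(0,E_0)$.
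\end{definition}

As in \cite{KKP}, no minimizing property is implied. A ground state may have many peaks and a large Morse index, which is the number of negative eigenvalues of
$$L_+=-\Delta+V+E-(2p+1)\phi^{2p}.$$
For an open set $\Omega$ we put
$$\mu(\Omega)=\inf\{\langle L_+f,f\rangle:\ f\in H^1_0(\Omega),\ \|f\|_{L^2}=1\}.$$
The following facts are standard.
\begin{itemize}
\item[(F1)] Ground states are classical solutions which vanish at infinity. Since $\phi$ is the positive eigenfunction of $-\Delta+V-\phi^{2p}$,
\begin{equation}\label{range}
E_0<E\le E_0+\|\phi\|_{L^\infty}^{2p}.
\end{equation}
Near $(0,E_0)$ the ground states form one curve, parametrized by $E$ \cite{KKP,KN}.
\item[(F2)] Up to translations, $-\Delta w+w=w^{2p+1}$ has exactly one positive solution $w\in H^1(\R^n)$, which we take radial. The kernel of $-\Delta+1-(2p+1)w^{2p}$ is spanned by $\partial_1w,\dots,\partial_nw$ \cite{GNN,Kwong,W85}.
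\item[(F3)] The number $\mu(\Omega)$ is continuous in $(\phi,E)\in L^\infty\times\R$, and under rigid motions and stretchings of $\Omega$. If $\mu(\Omega)=0$, the infimum is attained, and by a positive function when $\Omega$ is connected. Consequently, if $\Omega\subset\Omega'$, where $\Omega'$ is connected, $\Omega'\not\subset\overline\Omega$ and $\mu(\Omega')\ge0$, then $\mu(\Omega)>0$.
\end{itemize}

Rose and Weinstein \cite{RW} constructed ground states by minimization and predicted their behavior for large $E$. Jeanjean and Stuart \cite{JS} showed that for an even single well on the line, the branch from $E_0$ is a global curve without bifurcations. For double wells, asymmetric minimizers of large mass were found in \cite{AFGST}, for the Hartree equation. The pitchfork bifurcation was established in \cite{JW} for two point wells and in \cite{KKSW} for wells which are far apart.

Kirr, Kevrekidis and Pelinovsky \cite{KKP} removed the separation assumption for $n=1$. If $V$ is even, has a nondegenerate local maximum at the origin and $xV'$ is bounded, they proved that the symmetric branch reaches a singular point, which is a pitchfork under a transversality condition. For large $E$ they also constructed solitons of Floer--Weinstein type \cite{FW} at the minima of $V$. They left open whether these solitons continue the asymmetric states born at the pitchfork, because they could not exclude concentration at spatial infinity. They also asked about higher dimensions, where the critical eigenvalue may be multiple; see \cite[Remark 7 and Section 5]{KKP}.

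The closest later work is by Kirr and Natarajan \cite{KN}; see also the survey \cite{Kirr}. They find a bifurcation on the symmetric branch in any dimension, identify the limits of smooth branches of ground states, and use these limits to analyze the diagrams of single and double wells. Their compactness arguments follow one smooth branch at a time. Cerami, Devillanova and Solimini \cite{CDS} proved compactness under a condition like (H3b), for sequences of solutions with bounded energy. To our knowledge, no earlier result for such potentials bounds the whole set $\cS$, which is what degree theory needs. Some condition on the tail is necessary. For radial potentials with a repulsive tail $V\sim|x|^{-m}$, $m>1$, and $n\ge2$, Wei and Yan \cite{WY} found ground states of arbitrarily large energy at a fixed $E$.

The symmetries of the potential enter through a family of half-spaces:
\begin{itemize}
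\item[(H4)] $\cH$ is a family of half-spaces, possibly empty or infinite. All of them contain a point $x_*$, and $V\le V^H$ in $H$ for every $H\in\cH$.
\end{itemize}
The main case is $V=V^H$. For a double well, $\cH$ consists of the half-space which contains one of the wells.

\begin{definition}\label{def:one}
A ground state is one-sided if $\mu(H^-)\ge0$ for every $H\in\cH$.

A compact convex set $K$ is trapping if $(x-\pi_Kx)\cdot\nabla V(x)>0$ for all $x\notin K$, where $\pi_Kx$ is the point of $K$ nearest to $x$. We put $K_\cH=K\cap\bigcap_{H\in\cH}\overline H$. The mirror $\partial H$ of $H\in\cH$, with unit normal $\nu$, is a ridge if $\partial_\nu^2V<0$ on $K_\cH\cap\partial H$.
\end{definition}

We will see that one-sided states satisfy $\phi\ge\phi^H$ in $H$. Under (H3b) every large ball centered at the origin is trapping. Our main result is the following.

\begin{theorem}\label{th:main}
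Assume {\rm (H1)--(H4)}.
\begin{itemize}
\item[(i)] There are $R,C,c>0$ such that every ground state satisfies
\begin{equation}\label{mainbound}
\phi(x)\le C\,E^{\frac1{2p}}\exp\big(-c\sqrt E\,(|x|-R)_+\big).
\end{equation}
The set $\cS\cap\{E\le E_1\}$ is compact in $H^1\times\R$ for every $E_1$.
\item[(ii)] There is a closed connected set $\cC\subset\cS$, made of $(0,E_0)$ and of one-sided ground states, which contains a state for every $E>E_0$.
\end{itemize}
Suppose in addition that $K$ is a trapping set.
\begin{itemize}
\item[(iii)] Let $H\in\cH$ be such that $V=V^H$ and $\partial H$ is a ridge. Then the states of $\cC$ satisfy $\phi=\phi^H$ for $E$ near $E_0$, and $\phi\ne\phi^H$ for large $E$. The set $\cC$ contains a symmetric ground state which is a limit of asymmetric states of $\cC$. At this state $L_+$ has a zero mode which is odd across $\partial H$ and positive in $H$.
\item[(iv)] Let $x_*$ be a nondegenerate local minimum of $V$, and suppose that every other point $x\in K_\cH$ either lies on a ridge or satisfies $(x-x_*)\cdot\nabla V(x)>0$. Then for each large $E$ there is exactly one one-sided ground state $\phi_E$. Thus $\cC$ ends in the curve $E\mapsto\phi_E$. This curve is $C^1$, the operator $L_+$ is invertible along it, and
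$$E^{-\frac1{2p}}\phi_E\big(x_*+y/\sqrt E\big)\to w(y)\quad\mbox{in }H^1\mbox{ as }E\to\infty.$$
\end{itemize}
\end{theorem}

The theorem applies to the double well of \cite{KKP} and to its version in $\R^n$,
\begin{equation}\label{double}
V_s(x)=-A\,{\rm sech}^2|x-se_1|-A\,{\rm sech}^2|x+se_1|,\qquad A>0,
\end{equation}
for every $s>s_*=\frac12{\rm arccosh}\,2$, that is, as soon as there are two wells. Here (H2) holds for all $A$ if $n\le2$, and for large $A$ otherwise. The solitons at the two minima are therefore connected to the linear bound state through a symmetry-breaking bifurcation. The theorem also applies to wells at the vertices of a cube, and its proof covers a ring-shaped well; in both cases the critical eigenvalue at a fully symmetric state is multiple. With $\cH$ empty, it gives uniqueness among all ground states for a star-shaped well and large $E$. We do not claim that $\cC$ is a smooth curve for intermediate $E$, or that it contains only one bifurcation point.

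In Section \ref{se:comp} we prove part (i). The method of moving planes \cite{GNN} has long been used for a priori bounds \cite{FLN}, and under (H3a) our argument is a variant of the classical one. In all other situations the potential has the required monotonicity only near one point, and nothing is known about the solution elsewhere. We therefore move the plane inside a small box and follow the sign of $\mu$ on that box. A linear correction, paid for by the slope of $V$, absorbs the errors on the sides of the box. The use of principal eigenvalues goes back to \cite{BNV}, their use on half-domains together with convexity of the nonlinearity to \cite{Pacella}, and corrections in the moving plane method appear in \cite{CL}.

In Section \ref{se:global} we prove part (ii) by degree theory \cite{Rab,Amann}. We first tilt the potential toward $x_*$, so that $\mu(H^-)$ cannot vanish along the branch, and then remove the tilt. In Section \ref{se:large} we locate the peaks of arbitrary ground states as $E\to\infty$ and complete the proof. Section \ref{se:examples} contains the examples.

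We write $x=(x_1,x')$, $x^\lambda=(2\lambda-x_1,x')$ and $f^\lambda(x)=f(x^\lambda)$. For $n=1$ the variable $x'$ is absent. Positive constants $C,c$ may change from line to line and do not depend on the ground state.

\section{Localization and compactness of the ground states}\label{se:comp}

In this section we show that no ground state has a peak far from the origin. Put
$$r=2p+1,\qquad \e=E^{-1/2},\qquad u=E^{-\frac1{2p}}\phi,\qquad a=1+\e^2V .$$
Then
\begin{equation}\label{eq:u}
-\e^2\Delta u+au=u^r,\qquad L:=\e^2L_+=-\e^2\Delta+a-ru^{r-1}.
\end{equation}
By \eqref{range}, $\e$ and $\|a\|_{L^\infty}$ are bounded. Define $\theta>0$ by $r\theta^{r-1}=1/4$, and let
$$P=\{u\ge\theta\},\qquad P^*=P\cup\{a\le1/2\}.$$
We call the points of the compact set $P$ peaks.

\begin{lemma}\label{lm:basic}
There is $M$ such that every ground state satisfies
\begin{gather}
u\le M,\qquad \e|\nabla\log u|+\e^2|\nabla^2\log u|\le M,\label{log}\\
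u(x)\le C\exp\big(-c\,\dist(x,P^*)/\e\big).\label{decay}
\end{gather}
The set $P^*$ is not empty, and $P^*=P$ if $E>2\|V\|_{L^\infty}$.
\end{lemma}

\begin{proof}
We use the variable $y=x/\e$, in which $a$ and its gradient are bounded. Suppose that the maxima $M_k=u_k(y_k)$ of a sequence of ground states tend to infinity. Then $M_k^{-1}u_k(y_k+M_k^{-p}z)$ converges, along a subsequence, to a positive solution of $-\Delta U=U^r$ in $\R^n$. There is no such solution. For $n\ge3$ this is the Liouville theorem of Gidas and Spruck \cite{GS}, since $1<r<\frac{n+2}{n-2}$, and for $n\le2$ positive superharmonic functions are constant.

Thus $\Delta_yu=(a-u^{r-1})u$ is a linear equation with a bounded coefficient. Harnack's inequality and the interior gradient estimate give $|\nabla_yu|\le Cu$. The coefficient is then uniformly Lipschitz, and Schauder's estimate gives $|\nabla^2_yu|\le Cu$. This proves \eqref{log}.

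Outside $P^*$ we have $\Delta_yu\ge u/4$. On a ball of radius $d$ disjoint from $P^*$, with center taken as the origin, the maximum principle gives
$$u\le\theta\sum_i\cosh(y_i/2)\big/\cosh\big(d/(2\sqrt n)\big).$$
This proves \eqref{decay}. Finally, $u^{r-1}\ge a$ at a maximum point of $u$, so this point lies in $P^*$.
\end{proof}

Each peak produces a negative direction of $L_+$ close to it. The test function below is standard in the theory of stable solutions \cite{Farina}.

\begin{lemma}\label{lm:stable}
There is $\ell_0$ such that $\mu(B(x_0,\ell_0\e))\ge0$ implies $x_0\notin P$.
\end{lemma}

\begin{proof}
We use the variable $y=(x-x_0)/\e$ and assume that $L\ge0$ on the ball $|y|<\ell$, where $\ell\ge2$. Let $\varphi$ be a cutoff supported in this ball, equal to $1$ for $|y|\le\ell/2$, with $|\nabla\varphi|\le C/\ell$. Put $m=1+1/p$. By \eqref{eq:u}, the inequality $\langle L(u\varphi^m),u\varphi^m\rangle\ge0$ reads
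$$(r-1)\int u^{r+1}\varphi^{2m}\le m^2\int u^2\varphi^{2m-2}|\nabla\varphi|^2 .$$
H\"older's inequality gives $\int u^{r+1}\varphi^{2m}\le C\int|\nabla\varphi|^{2m}\le C\ell^{n-2m}$. By \eqref{log}, the value of $u^{r+1}$ at the center is then at most $C\ell^{n-2m}$. Since $p$ is subcritical, $2m>n$, and this bound is less than $\theta^{r+1}$ for large $\ell$.
\end{proof}

Next we compare $u$ with its reflection across the boundary of a half-space $\Sigma$. Subtracting the two equations gives
\begin{equation}\label{refl}
L(u^\Sigma-u)=\cR+(a-a^\Sigma)u^\Sigma,\qquad
\cR=(u^\Sigma)^r-u^r-ru^{r-1}(u^\Sigma-u).
\end{equation}
By convexity $\cR\ge0$, with equality only where $u^\Sigma=u$.

\begin{lemma}\label{lm:half}
Suppose that $V\ge V^\Sigma$ in the half-space $\Sigma$. If $\mu(\Sigma)=0$, then $V\equiv V^\Sigma$ and $u\equiv u^\Sigma$. If $\mu(\Sigma)\ge0$, then $u^\Sigma\ge u$ in $\Sigma$.
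\end{lemma}

\begin{proof}
The function $v=u^\Sigma-u$ lies in $H^1_0(\Sigma)$, and both terms on the right of \eqref{refl} are nonnegative in $\Sigma$. If $\mu(\Sigma)=0$, pairing with the positive eigenfunction shows that both terms vanish. If $\mu(\Sigma)>0$, pairing with $v_-=\max(-v,0)$ gives $\langle Lv_-,v_-\rangle\le0$, so $v_-=0$.
\end{proof}

The next lemma is the local counterpart of Lemma \ref{lm:half}. For $\lambda<b$ and a bounded open set $D\subset\R^{n-1}$, consider the box
$$Z_\lambda=(\lambda,b)\times D .$$
We call $\partial Z_\lambda\cap\{x_1>\lambda\}$ its outer boundary.

\begin{lemma}\label{lm:box}
There is $\kappa>0$ with the following property. Suppose that $a\ge1/2$ in $Z_\lambda$ and that, for some $g>0$,
\begin{align}
V-V^\lambda&\ge g\,(x_1-\lambda)&&\mbox{in }Z_\lambda,\label{slope}\\
u^\lambda-u&\ge-\kappa\e^2g\,(x_1-\lambda)&&\mbox{on the outer boundary of }Z_\lambda.\label{side}
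\end{align}
Then $\mu(Z_\lambda)\ne0$.
\end{lemma}

\begin{proof}
Put $h=\kappa\e^2g\,(x_1-\lambda)$ and $z=u^\lambda-u+h$. Then $z\ge0$ on $\partial Z_\lambda$, and in $Z_\lambda$
$$0<h\le\kappa(a-a^\lambda)\le2\kappa\|a\|_{L^\infty}.$$
Since $h$ is harmonic, \eqref{refl} gives
$$Lz=\cR+(a-a^\lambda)u^\lambda+(a-ru^{r-1})h .$$
We claim that $Lz>0$ in $Z_\lambda$ if $\kappa$ is small. The first two terms are nonnegative, and the third is at least $-rM^{r-1}h$. There are three cases.
\begin{itemize}
\item Where $u<\theta$, the third term is at least $h/4>0$.
\item Where $u^\lambda\ge\theta/2$, the second term is at least $\theta h/(2\kappa)$, which exceeds $rM^{r-1}h$ for small $\kappa$.
\item Where $u\ge\theta$ and $u^\lambda<\theta/2$, we have $\cR\ge r\int_{\theta/2}^\theta(\theta^{r-1}-s^{r-1})\,ds$. This constant exceeds $2\kappa rM^{r-1}\|a\|_{L^\infty}$ for small $\kappa$.
\end{itemize}
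This proves the claim.

Suppose now that $\mu(Z_\lambda)=0$. Since $z_-\in H^1_0(Z_\lambda)$, we have $\int z_-Lz=-\langle Lz_-,z_-\rangle\le0$, so $z_-=0$. At an interior zero of $z$ we would have $Lz\le0$, hence $z>0$ in $Z_\lambda$. Picone's inequality
$$\langle Lf,f\rangle\ge\int\frac{Lz}{z}f^2$$
holds for $f\in C_0^\infty(Z_\lambda)$, and then for $f\in H^1_0(Z_\lambda)$ by Fatou's lemma. For a minimizer $f$ the left side is zero and the right side is positive, a contradiction.
\end{proof}

\begin{lemma}\label{lm:move}
Suppose that $a\ge1/2$ in $Z_{\lambda_0}$, that \eqref{slope} holds with the same $g>0$ for all $\lambda\in[\lambda_0,b)$, and that
\begin{equation}\label{small}
u\le\frac{\kappa}{2M}\,\e^3g\qquad\mbox{on the outer boundary of }Z_{\lambda_0}.
\end{equation}
Then $\mu(Z_{\lambda_0})>0$.
\end{lemma}

\begin{proof}
By \eqref{log}, $u^\lambda\ge(1-2M(x_1-\lambda)/\e)\,u$ for $x_1\ge\lambda$. So \eqref{small} implies \eqref{side} for all $\lambda\in[\lambda_0,b)$. The function $\lambda\mapsto\mu(Z_\lambda)$ is continuous, tends to $+\infty$ as $\lambda\to b$, and does not vanish by Lemma \ref{lm:box}.
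\end{proof}

We will twice use the following box. Given $\rho>0$ and $0<\beta\le1/4$, put $\ell=\beta^2\rho/4$ and
\begin{equation}\label{cap}
Z=(\rho-\ell,\rho+\ell)\times\{|x'|<\beta\rho\}.
\end{equation}
It contains $B(\rho e_1,\ell)$. Its outer boundary lies in $\{|x|\ge\rho+\ell\}$, because $(\rho-\ell)^2+\beta^2\rho^2=(\rho+\ell)^2$. The boxes $Z_\lambda\subset Z$ and their reflections lie in $B(\rho e_1,2\beta\rho)$. Hence \eqref{slope} holds for all of them whenever $\partial_1V\ge g/2$ in that ball.

\begin{theorem}\label{th:comp}
Under {\rm (H1)--(H3)} there is $R$ such that $P^*\subset B(0,R)$ for every ground state. Moreover, part {\rm (i)} of Theorem \ref{th:main} holds.
\end{theorem}

\begin{proof}
The set $\{a\le1/2\}$ is contained in the fixed bounded set $\{V\le-E_0/2\}$, so it suffices to bound $P$.

Assume (H3a), fix a unit vector $\nu$, and let $\Sigma_\lambda=\{x\cdot\nu>\lambda\}$. The function $\mu(\Sigma_\lambda)$ is continuous and is positive for large $\lambda$. By Lemma \ref{lm:half} it does not vanish for $\lambda\ge R_0$. Hence $\mu(\Sigma_{R_0})>0$, and Lemma \ref{lm:stable} gives $x\cdot\nu\le R_0+\ell_0\e$ on $P$. Since $\nu$ is arbitrary, $P$ is bounded uniformly.

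Assume (H3b), and suppose that $\rho=\max_P|x|$ is large. After a rotation, $\rho e_1\in P$ and $P^*\subset\overline{B(0,\rho)}$. Take the box \eqref{cap} with $\beta=\kappa_0/8$. In $B(\rho e_1,2\beta\rho)$ we have $a\ge1/2$ and $|x/|x|-e_1|\le4\beta$, hence
$$\partial_1V\ge(\kappa_0-4\beta)|\nabla V|\ge e^{-o(\rho)}.$$
So \eqref{slope} holds with $g=e^{-o(\rho)}$. On the outer boundary, \eqref{decay} and $\e\le E_0^{-1/2}$ give
$$\e^{-3}u\le C\e^{-3}e^{-c\ell/\e}\le Ce^{-c'\rho}$$
for some $c'>0$. If $\rho$ exceeds a constant independent of the ground state, then \eqref{small} holds and $\ell\ge\ell_0\e$. Lemma \ref{lm:move} gives $\mu(Z)>0$, and Lemma \ref{lm:stable} gives $\rho e_1\notin P$, a contradiction.

The bound \eqref{mainbound} now follows from \eqref{decay}. By \eqref{log}, the ground states with $E\le E_1$ decay exponentially together with two derivatives, uniformly. So they form a precompact set in $(H^1\cap L^\infty)\times\R$. A limit point is a nonnegative solution. It is either a ground state or has $\phi=0$, and in the second case $E=E_0$ by \eqref{range}.
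\end{proof}

\begin{remark}\label{rm:tilt}
Let $\chi\in C_0^\infty(\R^n)$ be a radial, nonincreasing function about $x_*$, with a strict maximum at $x_*$, and put $V_\eta=V-\eta\chi$ for $0\le\eta\le1$. These potentials satisfy {\rm (H1)} and {\rm (H3)} uniformly, after enlarging $R_0$ beyond $|x_*|$. Their lowest eigenvalues $-E_0^\eta$ satisfy $E_0^\eta\ge E_0$ and $E_0^\eta\to E_0$ as $\eta\to0$. Hence \eqref{log} and \eqref{mainbound} hold for all $V_\eta$ with the same constants.
\end{remark}

\section{Global continuation from the linear bound state}\label{se:global}

In this section we construct the set $\cC$. We first ignore the family $\cH$.

\begin{lemma}\label{lm:degree}
Under {\rm (H1)--(H3)}, for every $E_1>E_0$ there is a compact connected subset of $\cS\cap\{E\le E_1\}$ which contains $(0,E_0)$ and meets $\{E=E_1\}$.
\end{lemma}

\begin{proof}
Fix $0<\alpha<\min(c,1)\sqrt{E_0}$, with $c$ from \eqref{mainbound}. Let $X$ be the space of continuous functions with finite norm $\sup e^{\alpha|x|}|f(x)|$, and let $X_+$ be its cone of nonnegative functions. By \eqref{mainbound}, the set $\cS'=\cS\cap\{E\le E_1\}$ is compact in $X\times\R$, and the topologies of $X$ and $H^1$ agree on it. Write $V=V_+-V_-$ and define
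$$T_Ef=(-\Delta+V_++E)^{-1}(V_-f+f^r),\qquad f\in X_+,\quad E\in[E_0,E_1].$$
The resolvent is positive and is dominated by $(-\Delta+E_0)^{-1}$, whose kernel is integrable against $e^{\alpha|x|}$. For $f$ in a bounded subset of $X_+$, the function $e^{\alpha|x|}(V_-f+f^r)$ tends to zero at infinity uniformly, and hence so does $e^{\alpha|x|}T_Ef$. With local elliptic estimates, this shows that $(f,E)\mapsto T_Ef$ is continuous and compact. Its nonzero fixed points are the ground states. We use the fixed point index in the cone $X_+$, with its properties of normalization, additivity and homotopy invariance \cite[Section 11]{Amann}.

Let $f_0=(-\Delta+V_++E_0)^{-1}e^{-|x|^2}$. If $f=T_{E_0}f+tf_0$ with $t\ge0$, then
$$(-\Delta+V+E_0)f=f^r+te^{-|x|^2}.$$
Pairing with the positive eigenfunction of $-\Delta+V$ gives $f=0$ and $t=0$. So $T_{E_0}$ has index $0$ on every ball centered at the origin. By the a priori bound, $T_{E_1}$ has index $0$ on a large ball.

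If $f=tT_{E_1}f$ with $0\le t\le1$, then $(E_1-E_0)\int f^2\le\int f^{r+1}$. So either $f=0$ or $\|f\|_{L^\infty}^{2p}\ge E_1-E_0$, and $T_{E_1}$ has index $1$ on a small ball. The ground states with $E=E_1$ therefore have total index $-1$.

Suppose that the lemma fails. By the separation lemma for compact metric spaces, used as in \cite{Rab}, $\cS'$ is the disjoint union of two compact sets $\cS_0\ni(0,E_0)$ and $\cS_1\supset\cS'\cap\{E=E_1\}$. The set $\cS_1$ has positive distance from $\cS_0$ and from the line $\{f=0\}$. By homotopy invariance, the index of its slice at $E$ does not depend on $E$. This index is $-1$ at $E_1$, but the slice at $E_0$ is empty, a contradiction.
\end{proof}

The set in Lemma \ref{lm:degree} could follow symmetric states for all $E$. The next theorem selects a part of $\cS$ on which this cannot happen once $\mu(H^-)$ becomes negative.

\begin{theorem}\label{th:global}
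Assume {\rm (H1)--(H4)}. Let $\cC$ be the connected component of $(0,E_0)$ in the closed set formed by this point and the one-sided ground states. Then $\cC$ contains a state for every $E>E_0$.
\end{theorem}

\begin{proof}
Fix $E_1>E_0$, and take the potentials $V_\eta$ of Remark \ref{rm:tilt} with $\eta>0$ so small that $E_0^\eta<E_1$. Let $\cC_\eta$ be the connected set given by Lemma \ref{lm:degree} for $V_\eta$.

Let $H\in\cH$. Since $x_*\in H$, we have $\chi\ge\chi^H$ in $H$, with strict inequality at $x_*$. So $V_\eta\ge V_\eta^H$ in $H^-$, and $V_\eta\not\equiv V_\eta^H$. By Lemma \ref{lm:half}, $\mu(H^-)\ne0$ at every ground state for $V_\eta$. At the point $(0,E_0^\eta)$ we have $\mu(\R^n)=0$, hence $\mu(H^-)>0$ by (F3). Since $\cC_\eta$ is connected, $\mu(H^-)>0$ on all of $\cC_\eta$.

By Remark \ref{rm:tilt}, the sets $\cC_\eta$ lie in one compact subset of $(H^1\cap L^\infty)\times\R$. Along a sequence $\eta\to0$ they converge in the Hausdorff metric to a compact connected set, which contains $(0,E_0)$ and meets $\{E=E_1\}$. Its points are nonnegative solutions of \eqref{stationary} with $\mu(H^-)\ge0$ for all $H\in\cH$. By \eqref{range} for $V_\eta$, its only point with $\phi=0$ is $(0,E_0)$. The limit set is therefore contained in $\cC$.
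\end{proof}

\section{Behavior of the ground states for large $E$}\label{se:large}

In this section we consider arbitrary sequences of ground states $(\phi_k,E_k)$ with $E_k\to\infty$. By Lemma \ref{lm:basic} and Theorem \ref{th:comp}, the sets of peaks $P_k$ are eventually nonempty and lie in a fixed ball. Along a subsequence they converge in the Hausdorff metric to a nonempty compact set $\Lambda$, which we call the concentration set. We assume nothing about the number of peaks, and $\Lambda$ need not be finite.

\begin{theorem}\label{th:hull}
Assume {\rm (H1)--(H4)}, and let $\Lambda$ be a concentration set.
\begin{itemize}
\item[(i)] Let $x_0\in\Lambda$ and $z\ne x_0$. If $|x-z|\le|x_0-z|$ for all $x\in\Lambda$ near $x_0$, then $(x_0-z)\cdot\nabla V(x_0)\le0$.
\item[(ii)] $\Lambda$ is contained in every trapping set $K$.
\item[(iii)] If the states are one-sided and $K$ is trapping, then $\Lambda\subset K_\cH$, and $\Lambda$ meets no ridge.
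\end{itemize}
\end{theorem}

\begin{theorem}\label{th:unique}
Assume {\rm (H1)--(H3)}, let $x_*$ be a nondegenerate local minimum of $V$, and suppose that $\Lambda=\{x_*\}$. Then $u_k(x_*+\e_ky)\to w(y)$ in $H^1$, and $L_+$ is invertible for large $k$. Two such sequences with the same $E_k$ coincide for large $k$.
\end{theorem}

\begin{remark}
Theorem \ref{th:hull}(i) says that where a ball touches $\Lambda$ from the outside, the force $-\nabla V$ cannot point into the ball. Heuristically, positive peaks attract each other, so nothing could balance such a force. In particular, isolated points of $\Lambda$ are critical points of $V$. For solutions known to have one peak, uniqueness results like Theorem \ref{th:unique} are in \cite{Grossi,KKP,KN}. What is new is that clusters with unboundedly many peaks are excluded.
\end{remark}

In the proofs we often omit the index $k$. We use two consequences of \eqref{decay} and Lemma \ref{lm:stable}. First, $u\le Ce^{-c/\e}$ on any compact set disjoint from $\Lambda$, with $c$ depending on that set. Second, if $\Omega$ is open and $\mu(\Omega)\ge0$ for all large $k$, then $\Omega\cap\Lambda=\emptyset$.

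\begin{proof}[Proof of Theorem \ref{th:hull}]
(i) Choose coordinates with $z=0$ and $x_0=\rho e_1$, and suppose that $\partial_1V(x_0)>0$. For small $\beta$, the box \eqref{cap} satisfies \eqref{slope} with a fixed $g>0$, and the closure of its outer boundary is disjoint from $\Lambda$. So \eqref{small} holds for large $k$, and $\mu(Z)>0$ by Lemma \ref{lm:move}. This contradicts $x_0\in Z\cap\Lambda$.

(ii) Suppose that $d=\max_{\Lambda}\dist(\cdot,K)$ is positive and attained at $x_0$. Put $\nu=(x_0-\pi_Kx_0)/d$. Since $K\subset\{x\cdot\nu\le x_0\cdot\nu-d\}$, every $x\in\Lambda$ satisfies
$$d\ge|x-\pi_Kx|\ge(x-\pi_Kx)\cdot\nu\ge(x-x_0)\cdot\nu+d .$$
Thus $x\cdot\nu\le x_0\cdot\nu$ on $\Lambda$. At the points where equality holds we have $x-\pi_Kx=d\nu$, and therefore $\nu\cdot\nabla V(x)>0$. Let $x_t$ be a point of $\Lambda$ farthest from $-t\nu$. By (i), $(x_t+t\nu)\cdot\nabla V(x_t)\le0$. As $t\to\infty$, the points $x_t$ accumulate at a point of $\Lambda$ which maximizes $x\cdot\nu$ and has $\nu\cdot\nabla V\le0$. This is a contradiction.

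(iii) Since $\mu(H^-)\ge0$, we have $\Lambda\subset\overline H$ for each $H\in\cH$. So $\Lambda\subset K_\cH$. Let $\partial H$ be a ridge, and suppose that $F=\Lambda\cap\partial H$ is not empty. Choose coordinates with $H=\{x_1<0\}$. By (H4) and Lemma \ref{lm:half},
\begin{equation}\label{start}
V(t,x')\ge V(-t,x'),\qquad u(-t,x')\ge u(t,x')\qquad\mbox{for }t>0 .
\end{equation}
Take a small neighborhood $D$ of $F$ in $\partial H$, and then $\ell,c_0>0$, such that $\partial_1^2V\le-c_0$ on $[-3\ell,3\ell]\times\overline D$ and $\Lambda$ does not meet $[-\ell,\ell]\times\partial D$. We move the plane into $H$, using the boxes
$$Z_\lambda=(\lambda,\ell)\times D,\qquad -\ell\le\lambda\le0 .$$
Their outer boundaries lie in a fixed compact set disjoint from $\Lambda$, on which $u\le Ce^{-c/\e}$.

Let $\lambda<0$ and $t=x_1-\lambda>0$. Suppressing $x'$, every $C^2$ function $f$ satisfies
$$f(\lambda+t)-f(\lambda-t)=f(t)-f(-t)-\int_\lambda^0\!\int_{-t}^t\partial_1^2f(s+\tau)\,d\tau\,ds .$$
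Apply this to $V$ and to $\log u$, and use \eqref{start} and \eqref{log}. In $\overline{Z_\lambda}$ we get
$$V-V^\lambda\ge2c_0|\lambda|\,t,\qquad u^\lambda-u\ge-2M\e^{-2}|\lambda|\,t\,u .$$
So \eqref{slope} holds with $g=2c_0|\lambda|$. Condition \eqref{side} holds as soon as $u\le c_0\kappa\e^4/M$ on the outer boundary. This is true for large $k$, uniformly in $\lambda$. By Lemma \ref{lm:box}, $\mu(Z_\lambda)\ne0$ for $-\ell\le\lambda<0$. Moreover $\mu(Z_0)>0$ by (F3), since $Z_0\subset H^-$. By continuity $\mu(Z_{-\ell})>0$, which contradicts $F\subset Z_{-\ell}\cap\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
Choose coordinates such that $x_*=0$ and $Q=\nabla^2V(0)$ is diagonal, with entries $Q_i>0$.

{\em Step 1: the peaks lie within $C\e$ of the origin.} Let $\rho=\max_P|x|$, so that $\rho\to0$. Put
$$b=\rho+\e^{2/3},\qquad D=\{|x'|<b\},\qquad\lambda_0=C_1b^2+\e .$$
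Then $\lambda_0<b$ for large $k$. Since $\partial_1V(x)=Q_1x_1+O(|x|^2)$, for a large constant $C_1$ we have
$$V-V^\lambda\ge2(Q_1\lambda-Cb^2)(x_1-\lambda)\ge2Q_1\e\,(x_1-\lambda)\qquad\mbox{in }Z_\lambda,\quad\lambda_0\le\lambda<b .$$
The outer boundary of $Z_{\lambda_0}$ is at distance at least $\e^{2/3}$ from $P$. There $u\le C\exp(-c\e^{-1/3})=o(\e^4)$, so Lemma \ref{lm:move} gives $\mu(Z_{\lambda_0})>0$. By Lemma \ref{lm:stable}, $x_1\le\lambda_0+\ell_0\e$ on $P$. The same argument applies to each of the directions $\pm e_i$. Thus $\rho\le C(\rho^2+\e)$, and $\rho\le C\e$.

{\em Step 2: the profile.} Let $U_k(y)=u_k(\e_ky)$. By Step 1 and Lemma \ref{lm:basic}, the functions $U_k$ decay exponentially together with two derivatives, uniformly in $k$, and $\max U_k\ge\theta$. Along any subsequence, a further subsequence converges uniformly and in $H^1$ to a positive solution of $-\Delta U+U=U^r$. By (F2) the limit is $w(\cdot-y_0)$. Multiplying \eqref{stationary} by $\nabla\phi$ and integrating gives
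\begin{equation}\label{force}
\int\e_k^{-1}\nabla V(\e_ky)\,U_k^2\,dy=0 .
\end{equation}
The first factor is bounded by $C|y|$ and converges to $Qy$. Hence $Qy_0\int w^2=0$, and $y_0=0$.

{\em Step 3: uniqueness and invertibility.} We use the identity \eqref{force} in the manner of \cite{DLY}. Suppose that $\widetilde U_k\ne U_k$ is a second such sequence, and put $\zeta_k=(\widetilde U_k-U_k)/\|\widetilde U_k-U_k\|_{L^\infty}$. Then
$$-\Delta\zeta_k+a(\e_ky)\zeta_k=q_k\zeta_k,\qquad 0\le q_k\le Ce^{-c|y|},\qquad q_k\to rw^{r-1}.$$
The comparison argument of Lemma \ref{lm:basic} gives $|\zeta_k|\le Ce^{-c|y|}$. A subsequence therefore converges uniformly to a nonzero element of the kernel in (F2), say $\xi\cdot\nabla w$. Subtracting the identities \eqref{force} for the two sequences, we obtain
$$\int\e_k^{-1}\nabla V(\e_ky)\,(U_k+\widetilde U_k)\,\zeta_k\,dy=0 .$$
In the limit, $0=\int Qy\;2w\,(\xi\cdot\nabla w)\,dy=-Q\xi\int w^2$. This contradicts $\xi\ne0$.

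If $L_+$ has a kernel along a subsequence, let $\zeta_k$ be a rescaled element of the kernel with $\|\zeta_k\|_{L^\infty}=1$. Since $L_+\nabla\phi=-\phi\nabla V$, the last identity holds with $\widetilde U_k=U_k$, and we reach the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Parts (i) and (ii) are Theorems \ref{th:comp} and \ref{th:global}.

(iii) By compactness and \eqref{range}, all ground states with $E$ close to $E_0$ are close to $(0,E_0)$. So $\mu(H)$ and $\mu(H^-)$ are both positive for them, and Lemma \ref{lm:half}, applied to both half-spaces, gives $\phi=\phi^H$. On the other hand, Theorem \ref{th:hull}(iii) shows that $\emptyset\ne P\subset H$ for all one-sided states with $E$ large. These states are not symmetric.

The symmetric points form a closed, nonempty, proper subset of the connected set $\cC$. So one of them is a limit of asymmetric points, and it is not $(0,E_0)$. At this point $\mu(H)=\mu(H^-)\ge0$. If this number were positive, Lemma \ref{lm:half} would make all nearby ground states symmetric. Hence it is zero, and the odd extension of the positive eigenfunction on $H$ is the required zero mode.

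(iv) Let $\Lambda$ be the concentration set of a sequence of one-sided states, and let $x_0$ be a point of $\Lambda$ farthest from $x_*$. By Theorem \ref{th:hull}(iii), $x_0$ lies in $K_\cH$ and on no ridge. If $x_0\ne x_*$, the hypothesis gives $(x_0-x_*)\cdot\nabla V(x_0)>0$, contrary to Theorem \ref{th:hull}(i). So $\Lambda=\{x_*\}$. Theorem \ref{th:unique} now gives uniqueness for large $E$, the invertibility of $L_+$ and the limiting profile. Existence follows from part (ii). By compactness and uniqueness, $\phi_E$ is continuous in $E$, and by the implicit function theorem it is $C^1$.
\end{proof}

\section{Examples}\label{se:examples}

We now verify the hypotheses for several standard potentials. For a sum $V=\sum_jV_j(|x-x_j|)$ with $V_j'>0$ on $(0,\infty)$, the convex hull $K$ of the centers is trapping, because $(x-\pi_Kx)\cdot(x-x_j)\ge|x-\pi_Kx|^2$.

\begin{corollary}[Double well]\label{cor:double}
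Let $V=V_s$ be given by \eqref{double}, with $s>s_*$, and assume {\rm (H2)}. Let $\pm t_*e_1$ be its minima.
\begin{itemize}
\item[(i)] One connected set of ground states contains the small symmetric states near $E_0$ and, for every large $E$, the two solitons localized at $\pm t_*e_1$.
\item[(ii)] For large $E$, every other ground state has Morse index at least two.
\item[(iii)] Every concentration set $\Lambda$ lies in the segment between the minima. With the two minima removed, it is either empty or an interval containing the origin, possibly reduced to that point.
\end{itemize}
\end{corollary}

\begin{proof}
Take $K=[-s,s]e_1$ and $\cH=\{H\}$ with $H=\{x_1>0\}$. On the axis, as computed in \cite{KKP},
$$\partial_1V_s(te_1)=A\,\frac{\sinh2t\;\big[2+\cosh2t\cosh2s-\cosh^22s\big]}{\cosh^3(t-s)\cosh^3(t+s)} .$$
For $s>s_*$ the bracket is negative at $t=0$, increasing for $t>0$, and positive at $t=s$. So $\partial_1^2V_s(0)<0$, and $\partial_1V_s$ has exactly one positive zero $t_*<s$, which is simple. On the axis the Hessian is diagonal and positive in the transverse directions. Hence $\partial H$ is a ridge, and Theorem \ref{th:main}(iii) and (iv) apply with $x_*=t_*e_1$. The union of $\cC$ and its mirror image proves (i).

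If $\mu(H)$ and $\mu(H^-)$ are both negative, the Morse index is at least two. Otherwise $\phi$ or $\phi^H$ is one-sided, and for large $E$ it equals $\phi_E$. This proves (ii).

By Theorem \ref{th:hull}(ii), $\Lambda$ lies on the axis. Apply Theorem \ref{th:hull}(i) with $z$ on the axis. If $\Lambda$ has no points immediately to the right of one of its points, then $\partial_1V\le0$ there. If it has none immediately to the left, then $\partial_1V\ge0$. The first statement gives $x_1\le t_*$ on $\Lambda$. The second shows that if $te_1\in\Lambda$ with $0<t<t_*$, then $[0,t]e_1\subset\Lambda$. The negative half-axis is symmetric, and (iii) follows.
\end{proof}

\begin{remark}
The states in {\rm (ii)} are spectrally unstable by the criterion of Grillakis \cite{Gr}. For $n=1$, let $E_*$ be the first singular point of the symmetric branch, and assume the transversality condition of \cite{KKP}. The symmetric states just beyond $E_*$ have $\mu(H^-)<0$, so $\cC$ must leave the symmetric branch at $E_*$. Thus the asymmetric states of that pitchfork are the ones connected to the solitons at the minima.

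The hypotheses persist if the well in $H$ is made slightly deeper than the other. In that case the set $\cC$ ends in the deeper well.
\end{remark}

Taking $\cH=\emptyset$ and $K=\{x_*\}$ in Theorem \ref{th:main}, and using (F1), we obtain a result which involves no symmetry.

\begin{corollary}[Single well]
Assume {\rm (H1)--(H3)}. Suppose that $x_*$ is a nondegenerate minimum of $V$ and that $(x-x_*)\cdot\nabla V(x)>0$ for all $x\ne x_*$. Then \eqref{stationary} has exactly one positive $H^1$ solution when $E-E_0$ is small and positive, and exactly one when $E$ is large. These two curves belong to one connected set of ground states.
\end{corollary}

In the remaining two examples, symmetry makes the critical eigenvalue multiple. First place $2^n$ Gaussian wells at the vertices of a cube:
$$V(x)=-A\prod_{i=1}^n\omega(x_i),\qquad\omega(t)=e^{-(t-s)^2}+e^{-(t+s)^2},\qquad s^2>\tfrac12,$$
with $A>0$ so large that (H2) holds. Then $\omega''(0)>0$, and $(\log\omega)'=2s\tanh(2st)-2t$ has one positive zero $t_*$, which is simple. Let $\cH$ consist of the half-spaces $\{x_i>0\}$, and put $K=[-s,s]^n$ and $x_*=(t_*,\dots,t_*)$. All $n$ mirrors are ridges. In the open positive orthant, $(x_i-t_*)\partial_iV>0$ unless $x_i=t_*$. So all parts of Theorem \ref{th:main} apply. The linear bound state is connected to the soliton at $x_*$, and by reflection to the solitons in all $2^n$ wells.

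\begin{corollary}[Ring]
Let $n\ge2$, and let $V=V_0(|x|)$ satisfy {\rm (H1)--(H3)}. Suppose that $V_0''(0)<0$, $V_0'<0$ on $(0,\rho)$, $V_0''(\rho)>0$ and $V_0'>0$ on $(\rho,\infty)$. Then one connected set of ground states contains the small radial states near $E_0$ and, for large $E$, consists of a single curve with
$$E^{-\frac1{2p}}\phi_E(\rho e_1+y/\sqrt E)\to w(y)\quad\mbox{in }H^1 .$$
\end{corollary}

\begin{proof}
Take $x_*=\rho e_1$ and $K=\overline{B(0,\rho)}$, and let $\cH$ consist of all half-spaces $\{x\cdot\nu>0\}$ with $\nu_1>0$. Then $K_\cH$ is the segment from $0$ to $x_*$, and the origin lies on the ridge $\{x_1=0\}$. As in the proof of Theorem \ref{th:main}(iv), sequences of one-sided states have $\Lambda=\{x_*\}$.

The Hessian $Q$ at $x_*$ is positive only in the direction $e_1$, so Theorem \ref{th:unique} needs a modification. By continuity, one-sided states have $\mu\ge0$ on the half-spaces $\{\pm x_i>0\}$ for $i\ge2$. By Lemma \ref{lm:stable} their peaks satisfy $|x_i|\le\ell_0\e$, which replaces Step 1 in these directions. By Lemma \ref{lm:half} they are even in each $x_i$ with $i\ge2$. Hence the vectors $y_0$ and $\xi$ in Steps 2 and 3 are parallel to $e_1$, and the limiting profile and uniqueness follow as before. The set $\cC$ of Theorem \ref{th:global} has the stated properties.
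\end{proof}

In all these examples $\|\phi_E\|_{L^2}^2\sim E^{\frac1p-\frac n2}\|w\|_{L^2}^2$ as $E\to\infty$. For $p<2/n$, the connected set $\cC$ therefore contains ground states of every positive mass.

Two questions remain open for $n\ge2$. The first is whether $\cC$, for the double well \eqref{double}, consists of one symmetric and one asymmetric smooth arc, so that the symmetry breaks exactly once. The second is which single wells have a unique ground state for every $E$. Both need control of the full kernel of $L_+$ at intermediate frequencies, which the signs of the half-space eigenvalues alone do not provide.

\end{document}
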